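\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{Tr}

\title[Ballistic transport via one identity]{Matrix-valued optimal ballistic
transport: short proofs of existence, consistency and weak-strong uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following Brenier, Vorotnikov attached a concave dual problem to a general
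evolution equation with a quadratic nonlinearity. He proved that the dual
problem is solvable, that it recovers strong solutions on short time intervals,
and that its value obeys a sharp upper bound which leads to weak-strong
uniqueness. We give short proofs of all these results. Instead of computing the
infimum that defines the dual functional, we evaluate the Lagrangian at a few
explicit fields. One substitution gives both existence theorems, and one
relative energy identity gives the rest. The upper bound is obtained without
assuming that a maximizer exists.
\end{abstract}
\maketitle

\textbf{MSC [2020] 35D99, 35Q35, 49N15, 49Q22}

\section{Introduction}

The initial datum of a conservative system does not in general single out a weak
solution. For the incompressible Euler and inviscid Burgers equations, Brenier
\cite{B18} proposed to minimize the time integral of the energy over weak
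solutions, and to study the dual of this minimization problem. Vorotnikov
\cite{V22} carried the idea over to the abstract equation
\begin{equation}\label{e:main}
\p_t v=PL(v\otimes v),\qquad v(t)\in P(X^n),\qquad v(0)=v_0\in P(X^n),
\end{equation}
where $X=L^2(\Omega)$, $P$ is an orthogonal projector and $L$ is a closed
operator. His examples include the ideal MHD, Camassa-Holm, EPDiff,
Euler-$\alpha$ and KdV equations. With the Lagrangian
\begin{equation}\label{e:lag}
\Lambda(z;E,B)=\int_0^T\Big[(z-v_0,E)+\frac12(Gz,z)\Big]\,dt,\qquad G:=I+2B,
\end{equation}
the dual problem is to maximize $\inf_z\Lambda(z;E,B)$ subject to
$\p_tB=L^*PE$, $B(T)=0$. It is a ballistic transport problem for the
matrix-valued density $G$.

Put $K_0=\frac12\|v_0\|^2$. The main result of \cite{V22} has three parts, and
we reprove each of them.
\begin{itemize}
\item For conservative equations, a strong solution generates a maximizer and
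there is no duality gap, under a sign condition that holds on short time
intervals (\cite[Theorem 3.8]{V22}, \textbf{Theorem \ref{t:cons}} below).
\item A maximizer exists in $L^2\times L^\infty$ under a trace condition, and
among measures if $PL(I)=0$ (\cite[Theorems 4.3 and 4.6]{V22},
\textbf{Theorems \ref{t:ex1} and \ref{t:ex2}}).
\item For conservative equations, the optimal value is at most $TK_0$. In the
case of equality the maximizer is unique and comes from a strong solution
(\cite[Theorem 5.1, Corollaries 5.3 and 5.4]{V22}, \textbf{Theorem
\ref{t:bound}, Corollaries \ref{c:wsu} and \ref{c:disc}}).
\end{itemize}

Our proofs estimate $\inf_z\Lambda$ by choosing $z$. For existence we take
$z=v_0-h$ with $h$ in a unit ball. In the conservative case we take either the
time average $v$ of $-PE$ or a strong solution $u$, and find
\[
\Lambda(v;E,B)=TK_0-\frac T2\|v(0)-v_0\|^2,\qquad \Lambda(u;E,B)=TK_0 .
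\]
The first formula is the upper bound. The second says that $u$ attains the value
$TK_0$ in the primal problem. Both are cases of a single identity
(\textbf{Proposition \ref{p:id}}), which also yields uniqueness.

This removes several steps of \cite{V22}. We need neither the auxiliary
functional $\mathcal K$ nor its regularization. We do not need the bilinear form
associated with $\mathcal K$, on which the proofs of
\cite[Theorems 4.6 and 5.1]{V22} rest. Conservation of energy, the weak
formulation for strong solutions and the absence of a duality gap no longer
require separate computations. No result of \cite{V22} is used.

Several ingredients are not ours. The direct method for the dual problem, with
$G$ bounded by means of positivity and a trace, is due to Brenier \cite{B18}.
The trace condition, the time average, the maximizer generated by a strong
solution, and the contents of Lemmas \ref{l:con} and \ref{l:cubic} come from
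\cite{V22}. The defect $\frac T2\|v(0)-v_0\|^2$ appears there too, at the end of
the proof of Theorem 5.1. Our identity belongs to the relative energy method of
Dafermos \cite{D79} and DiPerna \cite{DP79}, and its remainder is the one found
in Lions' definition of dissipative solutions \cite[Section 4.4]{L96}. The
duality scheme has since been extended to nonzero base states \cite{ASZ,VA} and
to time-dependent weights and non-quadratic fluxes \cite{V25,V26}. These
extensions build on the arguments of \cite{B18,V22}, and we know of no earlier
simplification of the results listed above.

\subsection*{Plan of the paper}
Section \ref{s:dual} sets up the dual problem and proves the identity and the
consistency theorem. Section \ref{s:ex} treats existence and does not use
conservativity. Section \ref{s:uniq} contains the upper bound and uniqueness.
For the verification of the hypotheses in particular equations we refer to
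\cite[Section 6]{V22}.

\subsection*{Basic notation and conventions}
Throughout, $(\Omega,\mu)$ is a separable probability space, $X=L^2(\Omega)$ and
$Q=(0,T)\times\Omega$. The subscript $s$ marks symmetric matrices, which carry
the Frobenius norm and the usual order. We write $(\cdot,\cdot)$ and $\|\cdot\|$
for the scalar product and norm of $X^n$ and $X^{n\times n}_s$, and $Az$ or
$A.z$ for a matrix acting on a vector. The map $P$ is an orthogonal projector in
$X^n$. The operator $L:D(L)\subset X_s^{n\times n}\to X^n$ is closed and densely
defined, with adjoint $L^*$.

As in \cite{V22}, we fix a dense subspace $\mathcal R\subset X$ of bounded
functions, called \emph{smooth}. Vector and matrix fields with entries in
$\mathcal R$ lie in the domains of $L^*$ and $L$, and are mapped to such fields
by $L$, $L^*$ and $P$. Smooth time-dependent fields form a space of bounded
fields with smooth time slices, stable under $\p_t$, $L$, $L^*$ and $P$.

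We spell out two conventions that are implicit in \cite{V22}. The space
$\mathcal R_s^{n\times n}$ is a core for $L$, and $\theta(t)\psi(x)$ is smooth
whenever $\theta\in C^\infty[0,T]$ and $\psi\in\mathcal R$. These are what allow
the weak form of the constraint to be integrated in
\cite[Proposition 3.4 and Remark 4.4]{V22}.

\section{The dual problem and a relative energy identity}\label{s:dual}

Fix $v_0\in P(X^n)$. A pair
$(E,B)\in L^2(Q;\R^n)\times L^\infty(Q;\R^{n\times n}_s)$ is \emph{admissible}
if
\begin{equation}\label{e:con}
\int_0^T\big[(B,\p_t\Psi)+(E,PL\Psi)\big]\,dt=0
\end{equation}
for every smooth symmetric matrix field $\Psi$ with $\Psi(0)=0$. With $z$
ranging over $L^2(Q;\R^n)$ and $(E,B)$ over admissible pairs, set
\[
\Phi(E,B)=\inf_z\Lambda(z;E,B),\qquad
\mathcal J=\sup_{E,B}\Phi(E,B),\qquad
\mathcal I=\inf_z\sup_{E,B}\Lambda(z;E,B).
\]
These are the dual functional, the dual value and the primal value. Clearly
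$0=\Phi(0,0)\le\mathcal J\le\mathcal I$. The Lagrangian is quadratic in $z$:
\[
\Lambda(z+h;E,B)=\Lambda(z;E,B)+\int_0^T\Big[(E+Gz,h)+\frac12(Gh,h)\Big]\,dt .
\]
Replacing $h$ by its real multiples, we see that $\Phi(E,B)=-\infty$ unless
$G\ge0$ a.e., and that
\begin{equation}\label{e:min}
\Lambda(z;E,B)=\Phi(E,B)\quad\Longleftrightarrow\quad
G\ge0\ \text{ and }\ E=-Gz\ \text{ a.e.}
\end{equation}

\begin{remark}[The form of the dual problem]\label{r:K}
In \cite{V22} one maximizes $-\int_0^T(v_0,E)\,dt+\mathcal K(E,B)$ over
admissible pairs with $G\ge0$. Here $\mathcal K$ is the infimum of
$\int_0^T[(z,E)+\frac12(M,G)]\,dt$ over $z$ and $M\ge z\otimes z$. As $G\ge0$,
the best choice is $M=z\otimes z$, so that functional equals $\Phi$.
\end{remark}

\begin{definition}[Strong solutions]
Let $\mathcal S$ be the space of $P(X^n)$-valued fields $z\in L^2(Q;\R^n)$ such
that $(T-t)z\in H^1(0,T;X^n)$ and $(T-t)L^*z\in L^\infty(Q;\R_s^{n\times n})$.
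For $z\in\mathcal S$ put
\[
R(z)=\p_tz+2P[L^*z.z].
\]
In the conservative case (Definition \ref{d:cons}), a \emph{strong solution} is
a field $u\in\mathcal S$ with $R(u)=0$ and $u(0)=v_0$.
\end{definition}

If $z\in\mathcal S$, then $(T-t)z$ vanishes at $t=T$, since $z$ is square
integrable. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{e:end}
(T-t)\|z(t)\|^2\le\int_t^T\|\p_s((T-s)z)\|^2\,ds\to0\qquad\text{as }t\to T.
\end{equation}
The \emph{average} of a pair $(E,B)$ is the field
\begin{equation}\label{e:av}
v(t)=-\frac1{T-t}\int_t^TPE(s)\,ds .
\end{equation}
It belongs to $L^2(Q;\R^n)$ by Hardy's inequality. The average of a maximizer is
the generalized solution of \cite{V22}.

\begin{lemma}[The constraint]\label{l:con}
A pair $(E,B)\in L^2\times L^\infty$ with average $v$ is admissible if and only
if $v(t)\in D(L^*)$ and $B=(T-t)L^*v$ for a.e.\ $t$. In that case
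$v\in\mathcal S$ and
\begin{equation}\label{e:res}
P(E+Gv)=(T-t)R(v).
\end{equation}
\end{lemma}

\begin{proof}
Since $L$ is closed, $L\Psi(t)=\int_0^tL\p_s\Psi\,ds$. By Fubini's theorem,
\eqref{e:con} becomes
\[
\int_0^T(B,\p_t\Psi)\,dt=\int_0^T((T-t)v,L\p_t\Psi)\,dt .
\]
This holds if $B=(T-t)L^*v$. For the converse, take $\Psi=\theta(t)\psi$, where
$\theta(0)=0$ and $\psi$ runs through a countable set of smooth fields dense in
the graph norm of $L$. The last assertion follows from
$PE=\p_t((T-t)v)=-v+(T-t)\p_tv$.
\end{proof}

Let $\mathcal D$ be the space of all $z\in P(X^n)\cap D(L^*)$ with
$L^*z\in L^\infty$.

\begin{definition}[The conservative case]\label{d:cons}
We speak of the \emph{conservative case} when the following two hypotheses of
\cite{V22} hold.
\begin{itemize}
\item \emph{Conservativity:} $(z\otimes z,L^*z)=0$ for all smooth
$z\in P(X^n)$.
\item \emph{Approximation:} each $z\in\mathcal D$ is the limit in $X^n$ of
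smooth fields $z_m\in P(X^n)$ with $L^*z_m$ bounded in $L^\infty$.
\end{itemize}
\end{definition}

\begin{lemma}[The cubic form]\label{l:cubic}
In the conservative case, all $y,z\in\mathcal D$ satisfy
\begin{equation}\label{e:cubic}
(L^*z.z,z)=0,\qquad (L^*y.z,z)=-2(L^*z.z,y).
\end{equation}
\end{lemma}

\begin{proof}
We have $z_m\otimes z_m\to z\otimes z$ in $L^1$. Also $L^*z_m\to L^*z$
weakly-$*$ in $L^\infty$, as one sees by testing with $D(L)$, which is dense in
$L^1$. This gives the first equality. Apply it to $z+sy$ and take the
coefficient of $s$ to get the second.
\end{proof}

\begin{proposition}[The identity]\label{p:id}
In the conservative case, let $(E,B)$ be an admissible pair with average $v$.
Then for every $z\in\mathcal S$ and a.e.\ $t$,
\begin{equation}\label{e:id}
(z,E)+\frac12(Gz,z)=\frac d{dt}\Big[\frac{T-t}2\big(\|v\|^2-\|z-v\|^2\big)\Big]
+(T-t)(R(z),z-v).
\end{equation}
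Consequently,
\begin{align}
\Lambda(v;E,B)&=TK_0-\frac T2\|v(0)-v_0\|^2,\label{e:A}\\
\Lambda(u;E,B)&=TK_0\qquad\text{for every strong solution }u.\label{e:B}
\end{align}
\end{proposition}

\begin{proof}
The bracket in \eqref{e:id} equals $(z,(T-t)v)-\frac{T-t}2\|z\|^2$, so its
derivative is
\[
(z,E)+\frac12\|z\|^2-(T-t)(\p_tz,z-v).
\]
By Lemma \ref{l:con} and \eqref{e:cubic},
\[
(Bz,z)=(T-t)(L^*v.z,z)=2(T-t)(L^*z.z,z-v).
\]
Since $z-v\in P(X^n)$, these two formulas give \eqref{e:id}.

The last term of \eqref{e:id} vanishes for $z=v$ and for $z=u$. The bracket is
locally absolutely continuous on $[0,T)$ and tends to $0$ at $T$ by
\eqref{e:end}. Integrate, and add $-\int_0^T(v_0,E)\,dt=T(v_0,v(0))$. In both
cases the result is
\[
\Lambda(z;E,B)=TK_0-\frac T2\|v_0-v(0)\|^2+\frac T2\|z(0)-v(0)\|^2 .\qedhere
\]
\end{proof}

To a strong solution $u$ we attach the fields
\begin{equation}\label{e:pair}
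B_u=(T-t)L^*u,\qquad G_u=I+2B_u,\qquad E_u=-G_uu .
\end{equation}
The equation $R(u)=0$ gives $PE_u=\p_t((T-t)u)$. Hence the pair $(E_u,B_u)$ has
average $u$, and it is admissible by Lemma \ref{l:con}. Moreover,
\[
E_u=\p_t((T-t)u)+2(t-T)(I-P)[L^*u.u],
\]
so this is the pair called $(E_+,B_+)$ in \cite{V22}.

\begin{theorem}[Consistency]\label{t:cons}
In the conservative case, let $u$ be a strong solution with
$I+2(T-t)L^*u\ge0$ a.e.\ in $Q$. Then $\mathcal I=\mathcal J=TK_0$, the pair
$(E_u,B_u)$ is a maximizer, and $u$ is recovered from it by \eqref{e:av}.
\end{theorem}

\begin{proof}
By \eqref{e:min} and \eqref{e:B},
\[
TK_0=\Lambda(u;E_u,B_u)=\Phi(E_u,B_u)\le\mathcal J\le\mathcal I
\le\sup_{E,B}\Lambda(u;E,B)=TK_0 .\qedhere
\]
\end{proof}

\begin{remark}[Properties of strong solutions]
With $(E,B)=(0,0)$ and $z=u$, identity \eqref{e:id} says that $\|u(t)\|$ is
constant. Then \eqref{e:B} says that
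$\int_0^T[(u-v_0,E)+(u\otimes u,B)]\,dt=0$ for all admissible pairs, that is,
$u$ is a weak solution. This recovers \cite[Proposition 3.4]{V22}.
\end{remark}

\section{Existence}\label{s:ex}

We treat two settings at once. In each, $z$ ranges over a Banach space $Z$ of
vector fields, and $(E,B)\in Z^*\times W^*$ for a Banach space $W$ of symmetric
matrix fields.
\begin{itemize}
\item[(a)] $Z=L^2(Q;\R^n)$ and $W=L^1(Q;\R_s^{n\times n})$. This is the setting
of Section \ref{s:dual}.
\item[(b)] $\Omega$ is a separable locally compact metric space, $\mu$ is Borel,
and $Z$, $W$ consist of fields with entries in $C_0([0,T]\times\Omega)$. Smooth
fields are taken in these spaces, and $v_0$ is any element of $C_0(\Omega)^n$.
Now $E$ and $B$ are finite Radon measures, and $G=I\,dt\,d\mu+2B$.
\end{itemize}
In both settings $\|z\otimes z\|_W=\|z\|_Z^2$. Admissibility means
$\langle B,\p_t\Psi\rangle+\langle E,PL\Psi\rangle=0$ for the test fields of
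\eqref{e:con}, and
\[
\Lambda(z;E,B)=\langle E,z-v_0\rangle+\frac12\langle G,z\otimes z\rangle .
\]
We define $\Phi$ and $\mathcal J$ as before. Again $\Phi=-\infty$ unless
$G\ge0$, and Remark \ref{r:K} still applies.

\begin{lemma}[A bound on $G$ is enough]\label{l:comp}
Suppose that $\|G\|_{W^*}\le k$ for all admissible pairs with $G\ge0$. Then a
maximizer exists, and $0\le\mathcal J\le\frac k2\|v_0\|_Z^2$.
\end{lemma}

\begin{proof}
The functional $\Phi$ is an infimum of weakly-$*$ continuous functions, hence
weakly-$*$ upper semicontinuous. So the set of admissible pairs with $\Phi\ge0$
is weakly-$*$ closed, and it contains $(0,0)$. On this set $G\ge0$, so $B$ is
bounded, and every $h\in Z$ satisfies
\[
0\le\Phi(E,B)\le\Lambda(v_0-h;E,B)\le-\langle E,h\rangle+\frac k2\|v_0-h\|_Z^2 .
\]
Taking $\|h\|_Z\le1$ gives $\|E\|_{Z^*}\le\frac k2(\|v_0\|_Z+1)^2$. The set is
therefore weakly-$*$ compact, and $\Phi$ attains its maximum there. Taking $h=0$
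bounds $\mathcal J$.
\end{proof}

\begin{definition}[Trace condition]
The \emph{trace condition} holds if for each $c$ there is $c'$ such that, for
all $\zeta\in P(X^n)\cap D(L^*)$, the bound $-L^*\zeta\le cI$ a.e.\ implies
$L^*\zeta\le c'I$ a.e.
\end{definition}

\begin{theorem}[Existence in $L^2\times L^\infty$]\label{t:ex1}
Under the trace condition, for every $v_0\in P(X^n)$ the dual problem has a
maximizer in $L^2(Q;\R^n)\times L^\infty(Q;\R_s^{n\times n})$, and
$0\le\mathcal J<\infty$.
\end{theorem}

\begin{proof}
Let $(E,B)$ be admissible with $G\ge0$. By Lemma \ref{l:con}, for a.e.\ $t$ the
trace condition applies to $\zeta=(T-t)v(t)$ with $c=\frac12$. It gives
$0\le G\le(1+2c')I$, and Lemma \ref{l:comp} applies.
\end{proof}

In setting (b) the hypothesis $PL(I)=0$ serves to make $I$ a test field. If
$\Omega$ is not compact, then $I\notin C_0$, and we understand the hypothesis as
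follows:
\begin{equation}\label{e:PLI}
\text{there are }\chi_j\in\mathcal R\text{ with }\chi_j\to1\text{ and }
PL(\chi_jI)\to0\text{ pointwise and boundedly.}
\end{equation}
For compact $\Omega$ one takes $\chi_j=1$, as in \cite{V22}. For non-compact
$\Omega$, the proof in \cite{V22} sums the constraint over a partition of unity.
Condition \eqref{e:PLI}, with $\chi_j$ the partial sums, is what justifies that
summation. Remark \ref{r:counter} shows that some interpretation of this kind is
necessary.

\begin{theorem}[Existence among measures]\label{t:ex2}
In setting \textup{(b)}, let $PL(I)=0$ in the sense of \eqref{e:PLI}. Then for
every $v_0\in C_0(\Omega)^n$ the dual problem has a maximizer among pairs of
finite Radon measures on $Q$, and $0\le\mathcal J<\infty$.
\end{theorem}

\begin{proof}
Test the constraint with $\theta(t)\chi_jI$, where $\theta(0)=0$, and let
$j\to\infty$. By dominated convergence, $\int\theta'(t)\,d\tr B=0$. Thus the
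time marginal of $\tr G$ is $n\,dt$. If $G\ge0$, the total variation of $G$ is
at most the mass $nT$ of its trace. Lemma \ref{l:comp} now gives a maximizer on
$[0,T]\times\Omega$.

It remains to check that this maximizer lives on $Q$. Let
$A\subset\{0,T\}\times\Omega$ be a Borel set. The time marginal shows that $G$,
and hence $B$, vanishes on $A$. Compactly supported continuous fields are dense
in $L^2(|E|+|G|)$, so the infimum defining $\Phi$ is unchanged if $z$ ranges
over all bounded Borel fields. The choice $z=\xi\mathbf 1_A$ gives
$0\le\xi\cdot E(A)-\langle E,v_0\rangle$ for every $\xi\in\R^n$. Hence
$E(A)=0$.
\end{proof}

\begin{remark}[Non-compact $\Omega$]\label{r:counter}
Theorem \ref{t:ex2} fails if $PL(I)=0$ is only required in the $L^2$ sense. Let
$\Omega=(0,1)$, $d\mu=30x^2(1-x)^2dx$, $n=T=1$ and $P=I$. Let the smooth fields
be the $C^\infty$ functions with compact support in $x$, and let $L$ be the
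closure of $\p_x$. Standard cut-offs at distance $\epsilon$ from the endpoints
satisfy $\|\chi_\epsilon'\|^2=O(\epsilon)$, so $1\in D(L)$ and $L1=0$. Let $\nu$
be the image of $dt$ under $t\mapsto(t,t)$. For every $s>0$ the pair $E=B=s\nu$
is admissible, and
\[
\Lambda(z;E,B)\ge s\int(z+z^2-v_0)\,d\nu\ge-s\Big(\frac14+\int_0^1v_0\,dx\Big).
\]
Hence $\mathcal J=+\infty$ whenever $\int_0^1v_0\,dx<-\frac14$.
\end{remark}

\section{The upper bound and weak-strong uniqueness}\label{s:uniq}

We return to the setting of Section \ref{s:dual} and assume the conservative
case throughout. Unlike \cite[Theorem 5.1]{V22}, the next theorem does not
presuppose a maximizer.

\begin{theorem}[Sharp upper bound]\label{t:bound}
Every admissible pair $(E,B)$, with average $v$, satisfies
\[
\Phi(E,B)\le TK_0-\frac T2\|v(0)-v_0\|^2 .
\]
In particular, $\mathcal J\le TK_0$. If $\Phi(E,B)=TK_0$, then $v$ is a strong
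solution with datum $v_0$, and $(E,B)=(E_v,B_v)$.
\end{theorem}

\begin{proof}
The inequality follows from $\Phi(E,B)\le\Lambda(v;E,B)$ and \eqref{e:A}. If
$\Phi(E,B)=TK_0$, then $v(0)=v_0$ and $\Lambda(v;E,B)=\Phi(E,B)$. Now
\eqref{e:min} gives $E=-Gv$, and \eqref{e:res} gives $R(v)=0$. Finally, $B=B_v$
by Lemma \ref{l:con}, so $E=E_v$.
\end{proof}

\begin{lemma}[Strong solutions are unique]\label{l:uniq}
Any two strong solutions $u,v$ with datum $v_0$ coincide on $[0,T)$.
\end{lemma}

\begin{proof}
Write \eqref{e:id} for the pair $(E_v,B_v)$, once with $z=u$ and once with
$z=v$, and subtract. Since $E_v=-G_vv$, we obtain
\[
\frac d{dt}\big[(T-t)\|u-v\|^2\big]=-(G_v(u-v),u-v)
\le\|G_v\|_{L^\infty}\|u-v\|^2 .
\]
Gr\"onwall's lemma on $[0,\tau]$, for each $\tau<T$, gives $u=v$.
\end{proof}

\begin{corollary}[Weak-strong uniqueness]\label{c:wsu}
If $\mathcal J=TK_0$, there is at most one maximizer. In particular,
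$(E_u,B_u)$ is the only maximizer in Theorem \ref{t:cons}.
\end{corollary}

\begin{proof}
By Theorem \ref{t:bound}, a maximizer equals $(E_v,B_v)$ for a strong solution
$v$, and $v$ is unique by Lemma \ref{l:uniq}.
\end{proof}

\begin{corollary}[When the strong solution is recovered]\label{c:disc}
Let $u$ be a strong solution, and let $v$ be the average of a maximizer $(E,B)$.
The following are equivalent:
\begin{itemize}
\item[(i)] $v=u$ on $[0,T)$;
\item[(ii)] $I+2(T-t)L^*u\ge0$ a.e.\ in $Q$;
\item[(iii)] $\mathcal J=TK_0$.
\end{itemize}
If they fail, then $\mathcal J<TK_0$, and $v(0)\ne v_0$ or $R(v)\ne0$.
\end{corollary}

\begin{proof}
A maximizer has $I+2(T-t)L^*v=G\ge0$, so (i) implies (ii). Theorem \ref{t:cons}
shows that (ii) implies (iii). Theorem \ref{t:bound} and Lemma \ref{l:uniq} show
that (iii) implies (i). If the conditions fail, then $\mathcal J<TK_0$ by
Theorem \ref{t:bound}, and by Lemma \ref{l:uniq} the field $v\in\mathcal S$ is
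not a strong solution.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ASZ} A.~Acharya, B.~Stroffolini and A.~Zarnescu, \emph{Variational dual
solutions for incompressible fluids}, arXiv:2409.04911.

\bibitem{B18} Y.~Brenier, \emph{The initial value problem for the Euler
equations of incompressible fluids viewed as a concave maximization problem},
Comm. Math. Phys. \textbf{364} (2018), 579--605.

\bibitem{D79} C.~M.~Dafermos, \emph{The second law of thermodynamics and
stability}, Arch. Ration. Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{DP79} R.~J.~DiPerna, \emph{Uniqueness of solutions to hyperbolic
conservation laws}, Indiana Univ. Math. J. \textbf{28} (1979), 137--188.

\bibitem{L96} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics,
Vol.~1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{V22} D.~Vorotnikov, \emph{Partial differential equations with quadratic
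nonlinearities viewed as matrix-valued optimal ballistic transport problems},
Arch. Ration. Mech. Anal. \textbf{243} (2022), 1653--1698; arXiv:1905.06059.

\bibitem{V25} D.~Vorotnikov, \emph{Dafermos' principle and Brenier's duality
scheme for defocusing dispersive equations}, arXiv:2501.05389.

\bibitem{V26} D.~Vorotnikov, \emph{A unified duality framework for barotropic,
quantum and Korteweg fluids}, arXiv:2602.18917.

\bibitem{VA} D.~Vorotnikov and A.~Acharya, \emph{On the variational dual
formulation of the Nash system and an adaptive convex gradient-flow approach to
nonlinear PDEs}, arXiv:2512.12878.

\end{thebibliography}
\end{document}
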